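\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\Flk{\mathcal{F}\mathrm{lk}}
\def\Sei{\mathcal{S}\mathrm{ei}}
\def\Prim{\mathcal{P}\mathrm{rim}}
\def\Nil{\mathcal{N}\mathrm{il}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\begin{document}
\begin{center}
{\Large Seifert forms and Blanchfield-Duval forms\\[0.5ex] over an arbitrary ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
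\end{center}
\vspace*{2ex}

\begin{abstract}
We prove that the Witt group of $\mu$-component Seifert forms is isomorphic to the Witt group of Blanchfield-Duval forms, for every ring with involution $A$ and every $\mu\geq1$. Sheiham proved this for semi-simple Artinian rings, and Ranicki for $\mu=1$.

The isomorphism is deduced from a classification up to isometry. Every non-singular Blanchfield-Duval form is the covering of a non-singular Seifert form, which is unique up to enlargement by primitive modules. We also show that the covering determines the Seifert form up to $S$-equivalence, as in Trotter's theorem for knots, if and only if $NK_1(A)=0$. The main tool is an elimination procedure for self-dual nilpotent representations of quivers.
\end{abstract}

\section{Introduction}
This paper compares two kinds of hermitian form which arise from boundary links. We use the notation of Sheiham~\cite{She06}, and begin by recalling the problem and what is known about it.

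\subsection{Background}
A link of $\mu$ spheres $S^{2q-1}$ in $S^{2q+1}$ is a \emph{boundary link} if it has a Seifert surface with one component for each sphere. Such a surface determines a map from the group of the link onto the free group $F_\mu=\langle z_1,\dots,z_\mu\rangle$. The middle homology of the surface carries a \emph{Seifert form}, and that of the $F_\mu$-cover of the complement carries a \emph{Blanchfield-Duval form}. For $q\geq3$ either form determines the class of the link in the cobordism group $C_{2q-1}(F_\mu)$:
\begin{equation}\label{geometric}
W^{(-1)^q}(\Sei(\Z))~\cong~C_{2q-1}(F_\mu)~\cong~W^{(-1)^{q+1}}(\Flk(\Z)).
\end{equation}
The first isomorphism is due to Ko~\cite{Ko} and Mio~\cite{Mio} and the second to Duval~\cite{Duv}.

The categories $\Sei(A)$ of Seifert modules and $\Flk(A)$ of $F_\mu$-link modules make sense over any ring with involution $A$; see Section~\ref{sec:covering}. Building on Farber's work over fields and over $\Z$~\cite{Far91,Far92}, Sheiham constructed a duality-preserving ``covering'' functor $B:\Sei(A)\to\Flk(A)$. For $\zeta=\pm1$ it induces a homomorphism of Witt groups
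\begin{equation}\label{Wittmap}
B:W^\zeta(\Sei(A))\to W^{-\zeta}(\Flk(A)).
\end{equation}
This is known to be an isomorphism in three cases:
\begin{itemize}
\item when $A$ is semi-simple Artinian (Sheiham~\cite[Theorem 1.3]{She06});
\item when $A=\Z$, by the geometric identifications~(\ref{geometric});
\item when $\mu=1$ (Ranicki~\cite{Ran03}).
\end{itemize}
General rings were left in~\cite{She06} to later work. Ranicki and Sheiham~\cite{RS} went on to treat the modules and their $K$-theory over any ring. They announced a second part on forms, which to our knowledge has not appeared.

The two algebraic proofs use special features of their settings. Sheiham's rests on devissage, so it needs $\Sei(A)$ to be an abelian category with composition series. In the case $\mu=1$, on the other hand, $B$ is localization at a single central element. Neither feature is present in general.

\subsection{Overview}
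Throughout, $A$ is an associative ring with $1$ and with an involution, $\mu\geq1$ and $\zeta=\pm1$. We impose no chain condition on $A$, and $2$ need not be invertible.

\begin{theorem}\label{thm:Witt}
The homomorphism~(\ref{Wittmap}) is an isomorphism for every $A$ and every $\mu$.
\end{theorem}

\begin{corollary}\label{cor:Dedekind}
If $A$ is a Dedekind domain with field of fractions $k$ then $W^\zeta(\Flk(A))\to W^\zeta(\Flk(k))$ is injective.
\end{corollary}

The complete invariants of $W^\zeta(\Flk(\Q))$ in~\cite[Theorem 1.1]{She06} are therefore complete over every subring of $\Q$. For $A=\Z$ this now follows without appeal to geometry.

Theorem~\ref{thm:Witt} is a consequence of a statement about individual forms. A Seifert module $K$ is \emph{primitive} if $B(K)=0$. We call a non-singular Seifert form $E$ a \emph{primitive enlargement} of $V$ if $V\cong K^\perp/K$ for a primitive sublagrangian $K\subset E$ (Definition~\ref{def:enlargement}).

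\begin{theorem}\label{thm:classification}
\begin{enumerate}
\item Every non-singular $(-\zeta)$-hermitian form in $\Flk(A)$ is isometric to the covering of a non-singular $\zeta$-hermitian Seifert form.
\item Two non-singular $\zeta$-hermitian Seifert forms have isometric coverings if and only if they have a common primitive enlargement.
\item The covering of a non-singular Seifert form $V$ is metabolic if and only if some primitive enlargement of $V$ is metabolic.
\end{enumerate}
\end{theorem}

A Seifert module comes with an endomorphism $s$, and is \emph{trivially primitive} if $s=0$ or $s=1$. Enlargements by such modules generalize the row and column enlargements of a Seifert matrix, and the equivalence relation they generate is called \emph{$S$-equivalence}. For $A=\Z$ and $\mu=1$, Trotter~\cite{Tro} proved that the Blanchfield form determines the $S$-equivalence class. We find exactly which rings have this property. Recall that $NK_1(A)=\Coker(K_1(A)\to K_1(A[t]))$.

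\begin{theorem}\label{thm:S}
For each $\mu$ and $\zeta$ the following are equivalent:
\begin{enumerate}
\item Any two non-singular $\zeta$-hermitian Seifert forms over $A$ with isometric coverings are $S$-equivalent.
\item $NK_1(A)=0$.
\end{enumerate}
\end{theorem}

Thus $B$ is a bijection from $S$-equivalence classes to isometry classes over every regular Noetherian ring~\cite[Ch.~XII]{Bass}, but not over $\Z/4\Z$.

Let us outline the argument and its sources. Section~\ref{sec:forms} fixes terminology and states the results we quote from~\cite{She06} and~\cite{RS}. In Section~\ref{sec:primitives} we identify primitive modules with nilpotent representations of a quiver. This is a functorial and self-dual version of a theorem of Ranicki and Sheiham~\cite[Theorem 3]{RS}, and the method of cutting a tree at an edge goes back to Waldhausen~\cite{Wal}. Duality fixes no vertex and no arrow of the quiver. This freeness plays the role of the square-root closed condition in Cappell's splitting theorem~\cite{Cap}.

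Section~\ref{sec:elimination} contains our substitute for devissage. We remove the arrows of the quiver one dual pair at a time, and conclude that every primitive form has a metabolic enlargement in which the original lagrangians are connected to one another. The underlying operation on words is a two-sided variant of Lazard elimination~\cite{Reu}; compare Vogel's decomposition of Nil functors by cyclic words in $K$-theory~\cite{Vog}.

Section~\ref{sec:classification} proves Theorems~\ref{thm:classification} and~\ref{thm:Witt}. The Seifert form in part~1 of Theorem~\ref{thm:classification} is obtained as a Maslov index, in the version due to Thomas~\cite{Tho}. Theorem~\ref{thm:S} is proved in Section~\ref{sec:S}.

\section{Seifert forms and their coverings}\label{sec:forms}
\subsection{Forms and enlargements}
Let $R$ be a ring with involution. A \emph{representation} of $R$ is a left $A$-module $V$ with a ring homomorphism $R\to\End_A(V)$. The representations which are finitely generated and projective over $A$ form a hermitian category, with $V^*=\Hom_A(V,A)$ and $(r\xi)(v)=\xi(\bar rv)$. We work in this category for the rest of the subsection, and identify $V^{**}$ with $V$.

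A morphism $\phi:V\to V^*$ amounts to a sesquilinear pairing $\phi(v,v')=\phi(v)(v')$ such that $\phi(rv,v')=\phi(v,\bar rv')$. It is a \emph{$\zeta$-hermitian form} if $\phi(v',v)=\zeta\overline{\phi(v,v')}$, and is \emph{non-singular} if it is an isomorphism. We often write $V$ for $(V,\phi)$ and $-V$ for $(V,-\phi)$. The hyperbolic form $\HH_\zeta(W)$ is $W\oplus W^*$ with the pairing
\[
((w,\xi),(w',\xi'))\mapsto \xi(w')+\zeta\overline{\xi'(w)}.
\]

A subrepresentation is \emph{admissible} if it is a direct summand as an $A$-module. If $K$ is admissible in a non-singular form $E$ then so is $K^\perp$, and we have $K^{\perp\perp}=K$ and $E/K^\perp\cong K^*$. An admissible $K$ is a \emph{sublagrangian} if $K\subset K^\perp$, and a \emph{lagrangian} if $K=K^\perp$. A form with a lagrangian is \emph{metabolic}. The Witt group is the Grothendieck group of non-singular forms modulo the metabolic ones.

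\begin{definition}\label{def:enlargement}
If $K$ is a sublagrangian of $E$ then $K^\perp/K$ inherits a non-singular form. Given an isometry $K^\perp/K\cong V$, we call $E$ an \emph{enlargement of $V$ by $K$}. The \emph{lift} $\widetilde G$ of a sublagrangian $G\subset V$ is its preimage in $K^\perp$.
\end{definition}

The lift is a sublagrangian and $\widetilde G^\perp/\widetilde G\cong G^\perp/G$. Hence an enlargement of an enlargement is an enlargement, and lagrangians lift to lagrangians. Lifting the diagonal of $V\oplus-V$ shows that $E\oplus-V$ is metabolic, so $E$ and $V$ have the same Witt class.

\begin{definition}
Two lagrangians $L,L'$ of a non-singular form are \emph{adjacent} if $L+L'$ is admissible. They are \emph{connected} if they are the ends of a finite sequence of lagrangians in which consecutive terms are adjacent.
\end{definition}

If $L$ and $L'$ are adjacent then $L\cap L'=(L+L')^\perp$ is admissible and $(L\cap L')^\perp=L+L'$. Adjacent lagrangians have adjacent lifts.

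\subsection{The covering construction}\label{sec:covering}
Let $P_\mu$ be the ring freely generated by an element $s$ and orthogonal idempotents $\pi_1,\dots,\pi_\mu$ with sum $1$. Its involution is given by $\bar s=1-s$ and $\bar\pi_i=\pi_i$. A \emph{Seifert module} is a representation of $P_\mu$. Those which are finitely generated and projective over $A$ form the category $\Sei(A)$, and a \emph{Seifert form} is a form in $\Sei(A)$.

Write $V[F_\mu]=A[F_\mu]\otimes_AV$. The category $\Flk(A)$ consists of the cokernels of those endomorphisms of modules $V[F_\mu]$, with $V$ finitely generated projective, which become invertible on setting every $z_i=1$. Its objects have projective dimension at most one, and its duality is $M^\wedge=\Ext^1_{A[F_\mu]}(M,A[F_\mu])$. A \emph{Blanchfield-Duval form} is a form in $\Flk(A)$. A non-singular one is metabolic if its module $M$ has a submodule $L=L^\perp$ with $L$ and $M/L$ in $\Flk(A)$.

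For any Seifert module $V$, the covering $B(V)$ is the cokernel of
\[
\sigma:V[F_\mu]\to V[F_\mu];\qquad w\otimes v\mapsto w\otimes(1-s)v+wz_i\otimes sv\qquad(w\in F_\mu,\ v\in\pi_iV).
\]

\begin{proposition}[{\cite[Lemmas 2.8, 5.2 and Proposition 5.4]{She06}}]\label{prop:B}
The map $\sigma$ is injective for every Seifert module, and $B$ is an exact functor from Seifert modules to $A[F_\mu]$-modules. For $V\in\Sei(A)$ there is a natural isomorphism $\Phi_V:B(V^*)\to B(V)^\wedge$, and $(\Phi_VB(\phi))^\wedge=-\Phi_VB(\phi^*)$ for every $\phi:V\to V^*$.
\end{proposition}

The covering of a $\zeta$-hermitian form $(V,\phi)$ is the $(-\zeta)$-hermitian form $(B(V),\Phi_VB(\phi))$. By naturality, covering commutes with pulling back forms. By exactness it preserves metabolic forms.

Let $\Prim(A)\subset\Sei(A)$ be the full subcategory of primitive modules. It is closed under duals, extensions, admissible submodules and the corresponding quotients. Let $\Xi$ be the class of morphisms $f$ in $\Sei(A)$ for which $B(f)$ is invertible. If $E$ is an enlargement of $V$ by a primitive module $K$, then the maps $E\leftarrow K^\perp\to V$ lie in $\Xi$ and preserve the forms. So \emph{a primitive enlargement does not change the isometry class of the covering}.

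Ranicki and Sheiham~\cite[Theorem 2(i)]{RS} proved that $\Xi$ admits a left calculus of fractions and that $B$ induces an equivalence $\Xi^{-1}\Sei(A)\to\Flk(A)$. Applying duality, we obtain their result in the following form.

\begin{proposition}[\cite{RS}]\label{prop:fractions}
\begin{enumerate}
\item Each module in $\Flk(A)$ is isomorphic to $B(X)$ for some $X\in\Sei(A)$.
\item If $X,V\in\Sei(A)$ and $\alpha:B(X)\to B(V)$, then there are $t:X'\to X$ in $\Xi$ and $f:X'\to V$ with $B(f)=\alpha B(t)$.
\item If $f$ is a morphism in $\Sei(A)$ and $B(f)=0$, then $ft=0$ for some $t\in\Xi$.
\end{enumerate}
\end{proposition}

\subsection{Twisting}\label{sec:twisting}
Suppose $h$ is an $A$-linear endomorphism of a non-singular Seifert form, with adjoint $h^\dagger$. Replacing $s$ by $s+h-h^\dagger$ preserves the equation $s+s^\dagger=1$. It therefore gives a new non-singular Seifert form, which we call the \emph{twist} by $h$.

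A short exact sequence $0\to K\to W\to V\to0$ in $\Sei(A)$ has an $A$-linear splitting which commutes with the $\pi_i$. Thus $W$ is $K\oplus V$ with $s$ replaced by $s+h$, for some $A$-linear $h:V\to K$. We say that $h$ \emph{describes} the extension.

\begin{lemma}\label{lem:twist}
If $V$ is a non-singular $\zeta$-hermitian Seifert form and $0\to K\to W\to V\to0$ is exact in $\Sei(A)$, then there is an enlargement of $V$ by $K$ in which $K^\perp\to V$ is the given map $W\to V$.
\end{lemma}
\begin{proof}
Let $h$ describe the extension. Extend it by zero to $V\oplus\HH_\zeta(K)$ and twist. The image of $h$ lies in $K$, so $h^\dagger$ vanishes on $K^\perp=V\oplus K$. Hence $K^\perp$ is the Seifert module $W$.
\end{proof}

\section{Structure of primitives}\label{sec:primitives}
\subsection{Nilpotent representations}
\begin{definition}
A \emph{quiver with free involution} is a finite quiver $Q$ with fixed-point-free involutions of its vertices and of its arrows, such that an arrow $x:a\to b$ is sent to an arrow $\bar x:\bar b\to\bar a$.
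\end{definition}

Paths are composed from right to left, and $e_a$ denotes the trivial path at $a$. The path ring $\Z Q$ inherits an involution. No path is fixed by it, since a fixed path would have a fixed middle vertex or middle arrow. A representation $V$ of $\Z Q$ is the direct sum of the modules $V_a=e_aV$. It is \emph{nilpotent} if all sufficiently long paths act as zero. Let $\Nil(Q)$ be the hermitian category of nilpotent representations by finitely generated projective $A$-modules. A form in $\Nil(Q)$ pairs $V_a$ only with $V_{\bar a}$.

Let $\Gamma$ be the quiver whose vertices are the $2\mu$ letters $z_i^{\pm1}$, with $\bar a=a^{-1}$, and which has one arrow $a\to b$ whenever $b\neq\bar a$. Its paths correspond to the non-empty reduced words. The involution is free because only an arrow $a\to\bar a$ could be fixed.

Choose one arrow $x$ from each pair $\{x,\bar x\}$, and define elements of $\Z\Gamma$ by
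\[
r=\sum_{x\text{ chosen}}(x-\bar x),\qquad e_\pm=\sum_ie_{z_i^{\pm1}},\qquad\varepsilon=e_+-e_-,\qquad\nu=r\varepsilon.
\]
Up to sign, $e_b\nu e_a$ is the arrow $a\to b$. A representation of $\Gamma$ is therefore the same as a decomposition $V=\bigoplus V_a$ together with an endomorphism $\nu$ such that $e_{\bar a}\nu e_a=0$ for all $a$. If $V$ is nilpotent, let $\Psi(V)$ be the Seifert module with the same underlying $A$-module and with
\begin{equation}\label{Psi}
\pi_i=e_{z_i}+e_{z_i^{-1}},\qquad s=e_-+(1+\nu)^{-1}\nu\varepsilon=e_-+\sum_{k\geq0}(-1)^k(r\varepsilon)^kr.
\end{equation}

\begin{proposition}\label{prop:Psi}
The functor $\Psi$ is an isomorphism from the category of nilpotent representations of $\Gamma$ by finitely generated $A$-modules to the category of primitive Seifert modules which are finitely generated over $A$. It restricts to an isomorphism of hermitian categories $\Nil(\Gamma)\to\Prim(A)$.
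\end{proposition}
\begin{proof}
Since $\bar r=-r$, $\bar\varepsilon=-\varepsilon$ and $\bar e_-=e_+$, the formulae~(\ref{Psi}) satisfy $\bar\pi_i=\pi_i$ and $\bar s=1-s$. Thus $\Psi(V^*)=\Psi(V)^*$, and it suffices to prove the first statement.

For a Seifert module $V$, view the domain of $\sigma$ as a module of $1$-chains on the Cayley tree of $F_\mu$: if $v\in\pi_iV$ then $w\otimes v$ is the edge $\{w,wz_i\}$ with coefficient $v$. For $a=z_i^{\pm1}$ write $\pi_a=\pi_i$, and let $[a,v]$ be the edge $\{1,a\}$ with coefficient $v\in\pi_aV$. Put $d_{z_i}=s$ and $d_{z_i^{-1}}=1-s$. Then
\[
[a,v]=a[\bar a,v],\qquad\sigma[a,v]=1\otimes d_{\bar a}v+a\otimes d_av,\qquad d_a+d_{\bar a}=1.
\]
With $D=(1+\nu)^{-1}$, the formula for $s$ in~(\ref{Psi}) is equivalent to
\begin{equation}\label{dD}
d_{\bar a}v=Dv,\qquad d_av=D\nu v\qquad(v\in V_a).
\end{equation}

\emph{The module $\Psi(V)$ is primitive.} For $v\in V$ define the chain
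\begin{equation}\label{kappa}
\kappa(v)=\sum(-1)^k\,a_0\cdots a_{k-1}\,[a_k,\ e_{a_k}\nu e_{a_{k-1}}\cdots\nu e_{a_0}v],
\end{equation}
summed over all reduced words $a_0\cdots a_k$ with $k\geq0$. The sum is finite by nilpotence. By~(\ref{dD}) its image under $\sigma$ telescopes to $1\otimes Dv$. Hence $\sigma$ is onto.

\emph{The functor $\Psi$ is full and faithful, and injective on objects.} By~(\ref{kappa}), the coefficient of $\{1,a\}$ in $\sigma^{-1}(1\otimes v)$ is $e_aD^{-1}v$. So a morphism of Seifert modules $\Psi(V)\to\Psi(V')$ commutes with each $e_aD^{-1}$. It then commutes with their sum $D^{-1}=1+\nu$, and hence with each $e_a$. It is therefore a morphism $V\to V'$.

\emph{The functor $\Psi$ is surjective on objects.} Let $V$ be primitive and finitely generated, so that $\sigma$ is bijective. The tree is the union of $2\mu$ branches $T_a$ which meet only at the vertex $1$, where $T_a$ contains the edge $\{1,a\}$. Call a chain $c$ \emph{rooted} if $\sigma c\in1\otimes V$. The restriction of a rooted chain to a branch is rooted. Let $V_a\subset\pi_aV$ be the module of coefficients of $\{1,a\}$ in rooted chains. For $v\in V_a$ there is a rooted chain $\kappa_a(v)$ supported on $T_a$ with this coefficient. It is unique, because $\sigma\kappa_a(v)=1\otimes d_{\bar a}v$.

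We claim that $\pi_aV=V_a\oplus V_{\bar a}$. If $v\in V_a\cap V_{\bar a}$ then $\sigma$ kills the chain $\kappa_a(v)+a\kappa_{\bar a}(v)-[a,v]$. Its coefficient on $\{1,a\}$ is $v$, so $v=0$. Now let $v\in\pi_aV$ be arbitrary. The chain $c=\sigma^{-1}(1\otimes d_{\bar a}v)$ is rooted, and so is $\bar a([a,v]-c)$. If $v'$ is the coefficient of $\{1,a\}$ in $c$, it follows that $v'\in V_a$ and $v-v'\in V_{\bar a}$. This proves the claim.

Let $e_a$ be the projections of $V=\bigoplus V_a$, and put $\kappa=\sum\kappa_ae_a$ and $D=\sum d_{\bar a}e_a$. Then $\kappa$ is a bijection from $V$ to the rooted chains, and $\sigma\kappa(v)=1\otimes Dv$. So $D$ is invertible, and~(\ref{dD}) holds with $\nu=D^{-1}-1$. For $v\in V_a$ we have
\[
\kappa_a(v)=[a,v]-a\kappa(\nu v),
\]
since both sides have the same image under $\sigma$. Comparing coefficients of $\{1,a\}$ gives $e_{\bar a}\nu v=0$, so we have a representation of $\Gamma$. Iterating the last equation shows that the coefficients of $\kappa(v)$ are those in~(\ref{kappa}). Chains have finite support, so each $v$ is killed by all long paths. As $V$ is finitely generated the representation is nilpotent. By~(\ref{dD}) its image under $\Psi$ is $V$.
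\end{proof}

One might hope that primitive forms are simply hyperbolic, as they are when $\mu=1$. They are not.

\begin{example}
Let $A=\Q$, $\mu\geq2$, $a=z_1$ and $b=z_2$. Let $V$ have one basis vector $v_c$ at each vertex $c\in\{a,\bar a,b,\bar b\}$, with the $\zeta$-hermitian form $\phi(v_a,v_{\bar a})=\phi(v_b,v_{\bar b})=1$. Let the arrows $a\to b$ and $a\to\bar b$ send $v_a$ to $v_b$ and $v_{\bar b}$. Let their conjugates act by the adjoint maps, and all other arrows by zero. Then $V$ is nilpotent and $\End(V)=\Q$, so $\Psi(V)$ is an indecomposable primitive module with a non-singular form. Its Krull--Schmidt multiplicity in any $W\oplus W^*$ is even. So $\Psi(V)$ is non-zero in the Grothendieck group of Seifert forms modulo hyperbolic forms, although its covering is zero. Orson's isomorphism of these ``double Witt groups'' for $\mu=1$~\cite{Ors} therefore does not extend to $\mu\geq2$.
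\end{example}

\subsection{Making a morphism injective}
\begin{lemma}\label{lem:embed}
Let $V$ be a non-singular Seifert form and let $f:X\to V$ be a morphism in $\Sei(A)$ such that $B(f^*)$ is onto. Then there is an enlargement of $V$ by a primitive module $K$ such that $f$ lifts to an admissible embedding $X\to K^\perp$.
\end{lemma}
\begin{proof}
The cokernel $C$ of $f^*:V^*\to X^*$ is primitive and finitely generated over $A$. By Proposition~\ref{prop:Psi} it is a finitely generated module over $A\otimes_\Z\Z\Gamma/(\text{paths of length }n)$ for some $n$. This ring is free of finite rank over $A$, so there is a surjection $N\to C$ with $N\in\Prim(A)$.

Lift the surjection to an $A$-linear map $g:N\to X^*$ which commutes with the $\pi_i$. Then $sg-gs=f^*h$ for some $A$-linear $h:N\to V^*$. Let $0\to V^*\to W\to N\to0$ be the extension described by $h$. The map $(f^*,g):W\to X^*$ is a surjective morphism of Seifert modules. Its dual is an admissible embedding $X\to W^*$ which lifts $f$. Now apply Lemma~\ref{lem:twist} to $0\to N^*\to W^*\to V\to0$.
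\end{proof}

\section{Primitive forms}\label{sec:elimination}
Let $Q$ be any quiver with free involution. The aim of this section is the following theorem. By Proposition~\ref{prop:Psi} it also holds with $\Prim(A)$ in place of $\Nil(Q)$.

\begin{theorem}\label{thm:vanishing}
Every non-singular $\zeta$-hermitian form $V$ in $\Nil(Q)$ has an enlargement $E$ in $\Nil(Q)$ with a lagrangian $L$ such that:
\begin{enumerate}
\item The lift of every lagrangian of $V$ is connected to $L$.
\item $E$ is the sum of finitely many lagrangians connected to $L$.
\end{enumerate}
\end{theorem}

For $V\in\Nil(Q)$ let $c(V)$ be the number of paths of positive length which act non-trivially on $V$. We shall reduce $c(V)$ by changing the quiver.

\subsection{Elimination of an arrow}\label{sec:arrow}
Fix an arrow $x:a\to b$ and an integer $m\geq1$, with $m=1$ unless $a=b$. Since $b\neq\bar b$ we have
\begin{equation}\label{xbarx}
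\bar xx=0\in\Z Q.
\end{equation}
Let $Q^\flat$ be the quiver with the same vertices as $Q$ and with one arrow $[\bar x^lyx^k]$ for each path $\bar x^lyx^k$ in $Q$, where $0\leq k,l\leq m$ and $y$ is an arrow other than $x$ and $\bar x$. The symbol $[\bar x^lyx^k]$ means zero if the word is not a path. The involution $[\bar x^lyx^k]\mapsto[\bar x^k\bar yx^l]$ is free because $\bar y\neq y$.

Erasing brackets gives a homomorphism $\Z Q^\flat\to\Z Q$ of rings with involution. Restriction along it is a functor $\Nil(Q)\to\Nil(Q^\flat)$, written $V\mapsto V^\flat$, which preserves non-singular forms and lagrangians.

\begin{lemma}\label{lem:count}
If $x$ acts non-trivially on $V$ then $c(V^\flat)<c(V)$.
\end{lemma}
\begin{proof}
A word $\bar x^{l_1}y_1x^{k_1}\bar x^{l_2}y_2x^{k_2}\cdots$ determines all the $l_j$, $y_j$ and $k_j$. So erasing brackets is injective on paths of positive length. The path $x$ is not in the image.
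\end{proof}

We next define a functor $\Theta:\Nil(Q^\flat)\to\Nil(Q)$. Put
\[
\Theta(W)=\bigoplus_{k=-m}^mW^{(k)}.
\]
Here $W^{(0)}=W$ with its given vertex decomposition. For $k>0$, the summand $W^{(k)}$ is a copy of $W_a$ placed at the vertex $b$, and $W^{(-k)}$ is a copy of $W_{\bar a}$ placed at $\bar b$. Each $W^{(k)}$ is thus a summand of both $W$ and $\Theta(W)$. Let $i_k:W\to\Theta(W)$ and $p_k:\Theta(W)\to W$ be projection onto it followed by inclusion. The arrows of $Q$ act by
\begin{equation}\label{Theta}
x_\Theta=\sum_{k=0}^{m-1}i_{k+1}p_k,\qquad
\bar x_\Theta=\sum_{k=0}^{m-1}i_{-k}p_{-k-1},\qquad
y_\Theta=\sum_{k,l=0}^mi_{-l}[\bar x^lyx^k]p_k.
\end{equation}
This representation is nilpotent. Indeed $x_\Theta$ and $\bar x_\Theta$ raise the index $k$ by one, so a product of more than $2m$ of them vanishes. A path containing $n$ other arrows acts by a matrix whose entries are sums of paths of length $n$ in $Q^\flat$, so it vanishes for large $n$.

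A non-singular form $\phi$ on $W$ gives the non-singular pairing
\[
\phi_\Theta(u,u')=\sum_k\phi(p_ku,p_{-k}u')
\]
on $\Theta(W)$, for which $i_k^\dagger=p_{-k}$. By~(\ref{Theta}), conjugate arrows act by adjoint maps, so $\phi_\Theta$ is a form in $\Nil(Q)$. On underlying $A$-modules, $\Theta$ just adds copies of $W_a$ and $W_{\bar a}$. It is therefore exact, and it preserves sums, admissibility and orthogonal complements of subrepresentations. Consequently it preserves enlargements, lagrangians, lifts and adjacency.

\begin{lemma}\label{lem:elimination}
Suppose $x^{m+1}$ and $\bar x^{m+1}$ act as zero on $V\in\Nil(Q)$. There is an $A$-module decomposition
\[
\Theta(V^\flat)=K(V)\oplus I(V)\oplus N(V),
\]
natural in $V$, with the following properties.
\begin{enumerate}
\item $K(V)$ and $K(V)\oplus I(V)$ are subrepresentations, and their quotient is naturally isomorphic to $V$.
\item $K(V)$ lies at the vertex $b$ and is killed by all arrows other than $x$. The quotient $\Theta(V^\flat)/(K(V)\oplus I(V))$ lies at $\bar b$ and is killed by all arrows other than $\bar x$.
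\item If $V$ is a non-singular form then $\Theta(V^\flat)$ is an enlargement of $V$ by $K(V)$. The lift of each lagrangian $G\subset V$ is adjacent to $\Theta(G^\flat)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $A$-linear maps
\[
I=\sum_{l=0}^mi_{-l}\bar x^l,\qquad J=\sum_{k=0}^mx^kp_k,\qquad j_k=i_k-i_0x^k\quad(1\leq k\leq m),
\]
and put $j_{m+1}=0$. The maps $I$ and $J$ preserve the vertex decompositions, and $JI=1$ and $Jj_k=0$. Let $K(V)=\sum_kj_k(V)$, let $I(V)$ be the image of $I$, and let $N(V)=\bigoplus_{l>0}V^{(-l)}$. Now $j_k\equiv i_k$ modulo $V^{(0)}$, the map $j_k$ factors through $V_a$, and $I\equiv i_0$ modulo $N(V)$. So $\Theta(V^\flat)$ is the direct sum of these three modules.

From~(\ref{xbarx}), (\ref{Theta}) and the hypothesis on $m$ we obtain
\begin{align*}
x_\Theta j_k&=j_{k+1}-j_1x^k,&\bar x_\Theta j_k&=0,&y_\Theta j_k&=0,\\
x_\Theta I&=Ix+j_1,&\bar x_\Theta I&=I\bar x,&y_\Theta I&=Iy,
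\end{align*}
where the last column follows from $y_\Theta=IyJ$. These equations prove part 1, the isomorphism being induced by $I$, and the first sentence of part 2. For the second sentence, note that $y_\Theta$ has image in $I(V)$ and that $x$ ends at $b\neq\bar b$.

Suppose $V$ carries a non-singular form. Then $I^\dagger=J$, so $I$ preserves the forms and $I(V)$ is orthogonal to $K(V)$. The module $K(V)$ lies at a single vertex, so it is orthogonal to itself. Finally $\phi_\Theta(j_kv,i_{-l}v')=\delta_{kl}\phi(v,v')$ for $v\in V_a$, $v'\in V_{\bar a}$ and $k,l>0$, so $K(V)$ pairs perfectly with $N(V)$. Thus $K(V)^\perp=K(V)\oplus I(V)$, and $\Theta(V^\flat)$ is an enlargement of $V$. The lift of $G$ is $K(V)\oplus I(G)$. Its sum with $\Theta(G^\flat)$ is $K(V)\oplus I(G)\oplus N(G)$, which is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
We first obtain property 1, by induction on $c(V)$ and for all $Q$ at once.

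Suppose $c(V)=0$. Choose one vertex from each pair $\{a,\bar a\}$, and write $V=V_+\oplus V_-$ for the decomposition into chosen and unchosen vertices. Take $E=V$ and $L=V_+$. Any lagrangian $G=G_+\oplus G_-$ is adjacent to $L$, since $L+G=V_+\oplus G_-$.

Otherwise choose an arrow $x$ which acts non-trivially, and choose $m$ so that Lemma~\ref{lem:elimination} applies. (If $x$ is not a loop then $x^2=\bar x^2=0$.) By Lemma~\ref{lem:count} and induction, $V^\flat$ has an enlargement $E'$ and a lagrangian $L'\subset E'$ with property 1. Put $E=\Theta(E')$ and $L=\Theta(L')$. Then $E$ is an enlargement of $\Theta(V^\flat)$, and hence of $V$. Let $G$ be a lagrangian of $V$. By Lemma~\ref{lem:elimination}, its lift to $E$ is adjacent to the lift of $\Theta(G^\flat)$. The latter is the image under $\Theta$ of the lift of $G^\flat$ to $E'$, so it is connected to $L$.

To obtain property 2 we enlarge $(E,\phi)$ once more. Suppose that paths of length $n$ act as zero on $E$. Let $Y=\bigoplus u\otimes E_{o(u)}$, summed over the paths $u$ of length less than $n$, where $o(u)$ is the initial vertex of $u$. Let $\Z Q$ act by left multiplication on $u$, with paths of length at least $n$ read as zero. Then $Y\in\Nil(Q)$, and $f(u\otimes v)=uv$ defines a surjection $f:Y\to E$.

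Choose a set $\Pi$ containing exactly one path from each pair $\{u,\bar u\}$, and define
\[
\psi(u\otimes v,u'\otimes v')=
\begin{cases}
\phi(v,\bar uu'v')&\text{if $\bar uu'$ is a path in $\Pi$,}\\
0&\text{otherwise.}
\end{cases}
\]
The right-hand side depends only on $v$, $v'$ and $\bar uu'$, and it vanishes if $\bar uu'$ has length at least $n$. So $\psi:Y\to Y^*$ is a morphism in $\Nil(Q)$. No path is fixed by the involution, so
\[
\psi(y,y')+\zeta\overline{\psi(y',y)}=\phi(fy,fy').
\]
It follows on expanding that the Eichler transformation
\[
\tau(v,y,\xi)=\bigl(v+fy,\ y,\ \xi-f^*\phi(v)-\psi(y)\bigr)
\]
is an isometry of $E\oplus\HH_\zeta(Y)$. This form is an enlargement of $E$ by $Y^*$, and property 1 persists for the lift $L\oplus Y^*$ of $L$. The lagrangian $L\oplus Y$ is adjacent to $L\oplus Y^*$. So is $\tau(L\oplus Y)$, because $\tau$ maps $L\oplus Y^*$ onto itself. The sum of these three lagrangians contains $Y$, $Y^*$ and $f(Y)=E$. This gives property 2.\qed

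\section{Classification of Blanchfield-Duval forms}\label{sec:classification}
We prove the three parts of Theorem~\ref{thm:classification} in turn.

\subsection{Step 1: Existence}
The next lemma is due to Thomas~\cite[\S2]{Tho} in the case of symplectic vector spaces. The hypotheses below are what is needed for it to work over a ring.

\begin{lemma}\label{lem:Maslov}
Let $(Z,\omega)$ be a non-singular $(-\zeta)$-hermitian Seifert form. Let $\Lambda_0,\dots,\Lambda_n$ be lagrangians with sum $Z$ such that $\Lambda_l$ is adjacent to $\Lambda_{l+1}$ for each $l$ modulo $n+1$. Put
\[
T=\Ker\Bigl(\bigoplus_l\Lambda_l\xrightarrow{\rm sum}Z\Bigr),\qquad R=\bigoplus_l(\Lambda_l\cap\Lambda_{l+1}),
\]
and define $\partial:R\to T$ by $(\partial r)_l=r_l-r_{l-1}$. Then $T/\partial R$ lies in $\Sei(A)$, and
\[
q(u,v)=\sum_{0\leq j<l\leq n}\omega(u_j,v_l)
\]
induces a non-singular $\zeta$-hermitian form on it.
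\end{lemma}
\begin{proof}
The sum map is onto, so $T$ is admissible in $Z^{n+1}$, and $q:T\to T^*$ is a morphism in $\Sei(A)$. For $u,v\in T$ the sum of $\omega(u_j,v_l)$ over all $j,l$ is zero, as is each term with $j=l$. Hence $q$ is $\zeta$-hermitian.

Every element of $T^*$ has the form $f_\xi(v)=\sum\omega(\xi_l,v_l)$ with $\xi\in Z^{n+1}$, and
\[
f_\xi(\partial r)=\sum_l\omega(\xi_l-\xi_{l+1},r_l).
\]
By adjacency, every element of $R^*$ has the form $r\mapsto\sum\omega(\eta_l,r_l)$, with $\eta_l$ unique modulo $\Lambda_l+\Lambda_{l+1}$. As the $\Lambda_l$ span $Z$, we can arrange that $\sum\eta_l=0$ and then solve $\xi_l-\xi_{l+1}=\eta_l$. So $\partial^*$ is onto. It follows that $T/\partial R\in\Sei(A)$ and $(T/\partial R)^*=\Ker\partial^*$.

We have $q(u)=f_\xi$ with $\xi_l=u_0+\dots+u_{l-1}$. Here $\xi_{l+1}-\xi_l=u_l\in\Lambda_l$ for every $l$ modulo $n+1$, so $q(T)\subset\Ker\partial^*$. Conversely, suppose $f_\xi\partial=0$. Then $\xi_{l+1}-\xi_l=\alpha_l+\beta_{l+1}$ for some $\alpha_l,\beta_l\in\Lambda_l$. Subtract $\beta_l$ from each $\xi_l$, and then subtract the new $\xi_0$ from every $\xi_l$. Neither operation changes $f_\xi$. Now $\xi_0=0$ and $u_l=\xi_{l+1}-\xi_l$ lies in $\Lambda_l$, so $u\in T$ and $f_\xi=q(u)$.

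Thus $q$ induces a surjective hermitian map $T/\partial R\to(T/\partial R)^*$. The dual of a surjection is injective, so this map is an isomorphism.
\end{proof}

Let $(M,\beta)$ be a non-singular $(-\zeta)$-hermitian form in $\Flk(A)$.

\emph{A singular Seifert form.} By Proposition~\ref{prop:fractions} we may assume $M=B(X')$, and choose $t:X\to X'$ in $\Xi$ and $f:X\to X'^*$ with $\Phi_{X'}B(f)=\beta B(t)$. Then $\phi=t^*f$ satisfies $\Phi_XB(\phi)=B(t)^\wedge\beta B(t)$. Proposition~\ref{prop:B} gives $B(\phi^*-\zeta\phi)=0$. After pulling back along a further morphism in $\Xi$ we have $\phi^*=\zeta\phi$. Thus $(M,\beta)$ is the covering of a $\zeta$-hermitian form $(X,\phi)$. The map $\phi$ lies in $\Xi$ but need not be invertible.

\emph{A primitive form with two lagrangians.} We can factor $\phi$ as
\[
X\xrightarrow{\ i\ }W\xrightarrow{\ p\ }X^*
\]
where $i$ is an admissible embedding, $p$ is onto and both lie in $\Xi$. Indeed, the construction of $W$ in the proof of Lemma~\ref{lem:embed} applies with $\phi$ in place of $f^*$, since it uses only that the cokernel is primitive. Put $k=\zeta p^*:X\to W^*$. This is also an admissible embedding in $\Xi$, and $k(x)(ix')=\phi(x,x')$. Therefore
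\[
X_0=\{(ix,kx)\mid x\in X\}
\]
is a sublagrangian of $\HH=\HH_{-\zeta}(W)$. Its orthogonal complement is the kernel of $(-p,i^*):W\oplus W^*\to X^*$. Both $B(X_0)$ and $B(X_0^\perp)$ project isomorphically onto $B(W)$, so the form $N=X_0^\perp/X_0$ is primitive. Since $p$ and $i^*$ are onto,
\begin{equation}\label{transverse}
W+X_0^\perp=\HH=W^*+X_0^\perp.
\end{equation}

Put $\widehat G=(W\cap X_0^\perp)+X_0=(W+X_0)\cap X_0^\perp$. The module $W+X_0=W\oplus kX$ is admissible, and $X_0^\perp/\widehat G\cong\HH/(W+X_0)$ by~(\ref{transverse}). Also $W+X_0$ and $W\cap X_0^\perp$ are orthogonal complements of each other, so $\widehat G^\perp=\widehat G$. Thus the image $G$ of $W\cap X_0^\perp$ in $N$ is a lagrangian. In the same way, so is the image $G'$ of $W^*\cap X_0^\perp$.

\emph{A cycle of lagrangians.} By Theorem~\ref{thm:vanishing}, $N$ has an enlargement $E\in\Prim(A)$, by $K$ say, which contains a sequence of lagrangians
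\[
\widetilde{G'}=L_2,\ L_3,\ \dots,\ L_n=\widetilde G
\]
with sum $E$ and with consecutive terms adjacent. In $(Z,\omega)=\HH\oplus-E$ define
\begin{align*}
\Lambda_0&=W\oplus\widetilde G,\\
\Lambda_1&=\{(h,v)\in X_0^\perp\oplus K^\perp\mid h\text{ and }v\text{ have the same image in }N\},\\
\Lambda_l&=W^*\oplus L_l\qquad(2\leq l\leq n).
\end{align*}
These are lagrangians, $\Lambda_1$ being the lift of the diagonal of $N\oplus-N$, and their sum is $Z$. Clearly $\Lambda_l$ is adjacent to $\Lambda_{l+1}$ for $2\leq l<n$, and $\Lambda_n+\Lambda_0=\HH\oplus\widetilde G$ is admissible.

The map $E\to Z/(\Lambda_0+\Lambda_1)$ is onto by~(\ref{transverse}). Its kernel is $\widetilde G$, because $(w,v)\in\Lambda_1$ with $w\in W$ forces $v\in\widetilde G$. So $Z/(\Lambda_0+\Lambda_1)$ is projective over $A$, and $\Lambda_0$ is adjacent to $\Lambda_1$. The same argument with $W^*$ and $G'$ shows that $\Lambda_1$ is adjacent to $\Lambda_2$. Lemma~\ref{lem:Maslov} now gives a non-singular $\zeta$-hermitian Seifert form $(T/\partial R,q)$.

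\emph{Its covering.} Define $g:X\to T/\partial R$ by
\[
g(x)=(ix,\ -ix-kx,\ kx,\ 0,\dots,0).
\]
The terms of $q(gx,gx')$ with $l=1$ and $l=2$ give
\[
q(gx,gx')=-\omega(ix,kx')-\omega(kx,kx')=\zeta\overline{\phi(x',x)}=\phi(x,x').
\]
It remains to check that $g\in\Xi$. We have $B(E)=B(N)=0$. So inside $B(Z)=B(W)\oplus B(W^*)$ the modules $B(\Lambda_l)$ are
\[
B(W),\ B(X_0),\ B(W^*),\ \dots,\ B(W^*),
\]
and $B(X_0)$ is the graph of an isomorphism. By exactness, $B(\Lambda_l\cap\Lambda_{l+1})$ is $B(W^*)$ for $2\leq l<n$ and is zero otherwise. Adding up the coordinates $2,\dots,n$ therefore identifies $B(T/\partial R)$ with
\[
\Ker\bigl(B(W)\oplus B(X_0)\oplus B(W^*)\to B(Z)\bigr)\cong B(X_0).
\]
Under this identification $B(g)$ is minus the isomorphism $B(X)\to B(X_0)$. Hence the covering of $(T/\partial R,q)$ is isometric to $(M,\beta)$. Part 1 of Theorem~\ref{thm:classification} is proved.\qed

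\subsection{Step 2: Uniqueness}
We will twice use the following consequence of Theorem~\ref{thm:vanishing}.

\begin{lemma}\label{lem:absorb}
If $V$ and $N$ are non-singular $\zeta$-hermitian Seifert forms and $N$ is primitive, then $V$ and $V\oplus N$ have a common primitive enlargement.
\end{lemma}
\begin{proof}
Let $E\in\Prim(A)$ be an enlargement of $N$ with a lagrangian $L$. Then $V\oplus E$ is a primitive enlargement of $V\oplus N$. It is also an enlargement of $V$ by $L$.
\end{proof}

The ``if'' half of part 2 was noted in Section~\ref{sec:covering}. Conversely, suppose $\alpha$ is an isometry between the coverings of $(V,\phi)$ and $(V',\phi')$. By parts 2 and 3 of Proposition~\ref{prop:fractions} there are $f:X\to V$ and $f':X\to V'$ in $\Xi$ with
\[
B(f')=\alpha B(f),\qquad f^*\phi f=f'^*\phi'f'.
\]
Replacing $V'$ by a primitive enlargement, we may assume by Lemma~\ref{lem:embed} that $f'$ is an admissible embedding. The map $f'^*\phi':V'\to X^*$ is then a surjection in $\Xi$, so its kernel $C=(f'X)^\perp$ lies in $\Prim(A)$.

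The module $X_0=\{(fx,f'x)\}$ is a sublagrangian of $V\oplus-V'$, and
\[
X_0^\perp=\{(v,u)\mid f^*\phi(v)=f'^*\phi'(u)\}.
\]
The projection $X_0^\perp\to V$ is onto with kernel $C$. Both this projection and its restriction to $X_0$ lie in $\Xi$, so $N=X_0^\perp/X_0$ is primitive.

In $V\oplus-V'\oplus V'$ consider
\[
Y=\{(fx,\ f'x+c,\ c)\mid x\in X,\ c\in C\}=X_0\oplus\{(0,c,c)\mid c\in C\}.
\]
It is admissible, because $f'X$ and $C$ are admissible in $V'$, and the form vanishes on it. A triple $(v,u,u')$ lies in $Y^\perp$ if and only if $(v,u)\in X_0^\perp$ and $u-u'\in C^\perp=f'X$. Hence
\[
Y^\perp=X_0\oplus\{(v,u,u)\mid(v,u)\in X_0^\perp\},
\]
and $(v,u,u)\mapsto v$ induces an isometry $Y^\perp/Y\cong V$. It follows that $N\oplus V'$ is an enlargement of $V$ by the primitive module $Y/X_0\cong C$. Applying Lemma~\ref{lem:absorb} to $V'$ and $N$ completes the proof of part 2.\qed

\subsection{Step 3: Metabolic forms}
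The ``if'' half of part 3 follows from Section~\ref{sec:covering}. Conversely, suppose that $L=L^\perp\subset B(V)$, with $L$ and $B(V)/L$ in $\Flk(A)$. By Proposition~\ref{prop:fractions} there is $f:X\to V$ such that $B(f)$ is an isomorphism onto $L$ and $f^*\phi f=0$. The module $B(V)/L$ has projective dimension at most one, so $B(V)^\wedge\to L^\wedge$ is onto. Thus $B(f^*)$ is onto.

By Lemma~\ref{lem:embed} we may replace $V$ by a primitive enlargement and assume that $X$ is a sublagrangian of $V$. Now
\[
B(X^\perp)=\Ker B(f^*\phi)=L^\perp=L=B(X),
\]
so $N=X^\perp/X$ is primitive. The form $V\oplus-N$ is metabolic since $V$ is an enlargement of $N$. By Lemma~\ref{lem:absorb}, some primitive enlargement of $V$ is an enlargement of $V\oplus-N$, and is therefore metabolic. This completes the proof of Theorem~\ref{thm:classification}.\qed

\subsection{Proof of Theorem~\ref{thm:Witt}}
Given a non-singular Blanchfield-Duval form, use part 1 of Theorem~\ref{thm:classification} to write it as the covering of a non-singular Seifert form $V$. By part 2, the Witt class of $V$ depends only on the isometry class of the given form. This assignment respects direct sums, and by part 3 it sends metabolic forms to zero. It therefore defines a homomorphism $W^{-\zeta}(\Flk(A))\to W^\zeta(\Sei(A))$, which is inverse to~(\ref{Wittmap}).\qed

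\begin{proof}[Proof of Corollary~\ref{cor:Dedekind}]
The map~(\ref{Wittmap}) commutes with change of rings~\cite[Proposition 5.7]{She06}. So it suffices to show that $W^{\pm}(\Sei(A))\to W^{\pm}(\Sei(k))$ is injective. The argument is standard; compare~\cite[Lemma 11.1]{She03}.

If $k\otimes V$ has Witt class zero then $(k\otimes V)\oplus H$ has a lagrangian $L$, for some form $H$ with a lagrangian $L_0$. Over a field, $(L\cap L_0^\perp)+L_0$ is its own orthogonal complement. Its image in $L_0^\perp/L_0=k\otimes V$ is therefore a lagrangian $L_1$. The module $V/(V\cap L_1)$ is finitely generated and torsion-free, hence projective. So $V\cap L_1$ is a lagrangian of $V$.
\end{proof}

\section{$S$-equivalence}\label{sec:S}
Let $\Nil(A)$ be the exact category of pairs $(P,\nu)$, where $P$ is a finitely generated projective $A$-module and $\nu$ is a nilpotent endomorphism. Let $\widetilde{\mathrm{Nil}}_0(A)$ be its Grothendieck group modulo the classes $[P,0]$. We use the Bass--Heller--Swan theorem~\cite[Ch.~XII]{Bass}: $NK_1(A)\cong\widetilde{\mathrm{Nil}}_0(A)$, and
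\begin{equation}\label{BHS}
K_1(A[z,z^{-1}])\cong K_1(A)\oplus K_0(A)\oplus\widetilde{\mathrm{Nil}}_0(A)\oplus\widetilde{\mathrm{Nil}}_0(A).
\end{equation}
The last three summands are embedded by means of the automorphisms $z$, $1+\nu z$ and $1+\nu z^{-1}$ of $P[z,z^{-1}]$.

\subsection{Saturated classes}
Call an isomorphism-closed class of objects \emph{saturated} if, whenever it contains two terms of a short exact sequence, it contains the third. The preimage of a saturated class under an exact functor is saturated.

\begin{proposition}\label{prop:saturated}
Suppose $NK_1(A)=0$, and let $Q$ be a quiver with free involution. If a saturated class $\cC$ in $\Nil(Q)$ contains every $V$ with $c(V)=0$, then $\cC$ is the whole of $\Nil(Q)$.
\end{proposition}
\begin{proof}
We first prove the analogous statement for a saturated class $\cC$ in $\Nil(A)$ which contains every $(P,0)$. The argument is modelled on Thomason's classification of dense subcategories~\cite{Thn}.

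Regard objects of $\Nil(A)$ as $A[t]$-modules. Given $(P,\nu)$ with $\nu^n=0$, define endomorphisms $\alpha=t-\nu$ and $\beta=\sum_{j=0}^{n-1}t^j\nu^{n-1-j}$ of $P[t]$. They are monic polynomials with $\alpha\beta=\beta\alpha=t^n$, so they are injective with cokernels in $\Nil(A)$. Moreover $\Coker\alpha=(P,\nu)$. Consider the identity
\[
\begin{pmatrix}\beta&1\\0&\alpha\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
=\begin{pmatrix}t^n&\beta\\0&t^n\end{pmatrix}.
\]
The cokernel of the first matrix is $P[t]/t^n$, and that of the third is an extension of $P[t]/t^n$ by itself. Both lie in $\cC$. The three cokernels form a short exact sequence, so $(P,\nu)\oplus\Coker\beta\in\cC$. Thus every object is a summand of an object of $\cC$.

Write $N\sim N'$ if $N\oplus C\cong N'\oplus C'$ for some $C,C'\in\cC$. By the previous paragraph the equivalence classes form a group under direct sum. Given an exact sequence $0\to N_1\to N_2\to N_3\to0$, choose $N_1',N_3'$ with $N_1\oplus N_1'$ and $N_3\oplus N_3'$ in $\cC$. Then $N_2\oplus N_1'\oplus N_3'\in\cC$, so $[N_2]=[N_1]+[N_3]$. The group is therefore a quotient of $\widetilde{\mathrm{Nil}}_0(A)=0$. So every $N$ satisfies $N\oplus C\in\cC$ for some $C\in\cC$, and hence lies in $\cC$.

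We now show that $V\in\cC$ for each $V\in\Nil(Q)$, by induction on $c(V)$ and for all $Q$ and $\cC$ at once. If $c(V)>0$, choose $x$ acting non-trivially and choose $m$ as in Lemma~\ref{lem:elimination}. If $W\in\Nil(Q^\flat)$ and $c(W)=0$, then $\Theta(W)$ is filtered by the subrepresentations $\bigoplus_{k\geq j}W^{(k)}$, and all arrows vanish on the successive quotients. So the class $\Theta^{-1}(\cC)$ satisfies the hypothesis of the proposition. By Lemma~\ref{lem:count} and induction, $\Theta(V^\flat)\in\cC$.

Lemma~\ref{lem:elimination} filters $\Theta(V^\flat)$ with three successive quotients, of which the middle one is $V$. Each of the other two lies at one vertex and is acted on by at most one loop. These two lie in $\cC$ by the case of $\Nil(A)$. Hence $V\in\cC$.
\end{proof}

Call $K\in\Prim(A)$ \emph{removable} if every enlargement by $K$ of a non-singular $\zeta$-hermitian Seifert form is $S$-equivalent to that form.

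\begin{lemma}\label{lem:removable}
The modules $K$ such that both $K$ and $K^*$ are removable form a saturated class in $\Prim(A)$.
\end{lemma}
\begin{proof}
Let $0\to K_1\to K_2\to K_3\to0$ be exact and described by $h:K_3\to K_1$. It suffices to prove the following three statements and apply them to this sequence and its dual.

\emph{If $K_1$ and $K_3$ are removable then so is $K_2$.} An enlargement by $K_2$ is an enlargement by $K_3$ followed by an enlargement by $K_1$.

\emph{If $K_1$ and $K_2$ are removable then so is $K_3$.} Let $K_3$ be a sublagrangian of $E$. Extend $h$ to an $A$-linear map $E\to K_1$. This describes an extension $0\to K_1\to W\to E\to0$ in which the preimage of $K_3$ is $K_2$. Lemma~\ref{lem:twist} gives an enlargement of $E$ by $K_1$, and it is also an enlargement of $K_3^\perp/K_3$ by $K_2$.

\emph{If $K_2$ and $K_3^*$ are removable then so is $K_1$.} Let $K_1$ be a sublagrangian of $E$, with orthogonal complement $K_1^\perp\subset E$. Extend $h$ by zero on $E\oplus K_3^*$, and let $E'$ be the twist of $E\oplus\HH_\zeta(K_3)$ by $h$. The adjoint $h^\dagger$ has image in $K_3^*$ and vanishes on $K_1^\perp\oplus\HH_\zeta(K_3)$. So $K_3^*$ is a sublagrangian of $E'$ with orthogonal complement $E\oplus K_3^*$, and $E'$ is an enlargement of $E$ by $K_3^*$. Also $K_1\oplus K_3$ is a sublagrangian isomorphic to $K_2$, with orthogonal complement $K_1^\perp\oplus K_3$. So $E'$ is an enlargement of $K_1^\perp/K_1$ by $K_2$.
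\end{proof}

\subsection{Proof of Theorem~\ref{thm:S}}
Suppose $NK_1(A)=0$. The class in Lemma~\ref{lem:removable} contains the trivially primitive modules. If $V\in\Nil(\Gamma)$ and $c(V)=0$ then $s=e_-$ on $\Psi(V)$, so $\Psi(V)$ is the sum of two trivially primitive modules. By Propositions~\ref{prop:Psi} and~\ref{prop:saturated}, every module in $\Prim(A)$ is removable. Statement 1 now follows from part 2 of Theorem~\ref{thm:classification}.

For the converse we construct an invariant. If $V\in\Prim(A)$, then setting every $z_i=z$ in $\sigma$ gives an automorphism $1-s+sz$ of $V[z,z^{-1}]$. Let $\delta(V)$ be its component in the third summand of~(\ref{BHS}). Then $\delta$ is additive on short exact sequences and vanishes on trivially primitive modules. It is therefore an $S$-equivalence invariant of primitive forms. (A form $S$-equivalent to a primitive form is primitive.)

Suppose $[P,\nu]\neq0$ in $\widetilde{\mathrm{Nil}}_0(A)$. Let $K$ be the Seifert module $P$ with $\pi_1=1$ and $s=\nu(1+\nu)^{-1}$. On $K$ and on $K^*$ the map $1-s+sz$ is, respectively,
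\[
(1+\nu)^{-1}(1+\nu z)\qquad\text{and}\qquad z(1+\nu^*)^{-1}(1+\nu^*z^{-1}).
\]
With $z=z_1$ these are the maps $\sigma$, so both modules are primitive. Moreover $\delta(K)=[P,\nu]$ and $\delta(K^*)=0$. The form $\HH_\zeta(K)$ thus has the same covering as the zero form, but is not $S$-equivalent to it. This completes the proof of Theorem~\ref{thm:S}.\qed

\end{document}
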